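# Rung-singlet phase of one-dimensional alkaline-earth fermions at arbitrary coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled chain of two-orbital fermions with nuclear spin $1/2$ is studied by means of a Lee–Yang theorem and reflection positivity. In an explicit three-dimensional cone of couplings, we prove that the ground state is unique and that all excitations, neutral singlets included, have a gap independent of the system size. The interactions may be arbitrarily weak, and the whole cone lies in the rung-singlet phase. As a special case, the Fidkowski–Kitaev interaction gaps eight critical Majorana chains at every positive strength.

---

Alkaline-earth-like atoms in an optical lattice carry a nuclear spin and an orbital index $l=g,e$. For two nuclear states and equivalent orbitals, the one-dimensional model reads [1,2]

$$
\begin{aligned}
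H={}&-t\sum_{x,l,\alpha}\big(c^\dagger_{l\alpha,x}c_{l\alpha,x+1}+{\rm H.c.}\big)-\mu\sum_{x,l}n_{l,x}+\frac U2\sum_{x,l}n_{l,x}(n_{l,x}-1)\\
&+V\sum_x n_{g,x}n_{e,x}+V_{\rm ex}\sum_{x,\alpha,\beta}c^\dagger_{g\alpha,x}c^\dagger_{e\beta,x}c_{g\beta,x}c_{e\alpha,x}.
\end{aligned}\tag{1}
$$

We work on a ring of even length $L$ and put $J=-2V_{\rm ex}$ and $\bar V=V-V_{\rm ex}/2$. At the particle-hole symmetric point $\mu=U/2+\bar V$, the on-site term is, up to a constant,

$$
h_x=\frac U2\sum_l(n_{l,x}-1)^2+\bar V(n_{g,x}-1)(n_{e,x}-1)+J\,\mathbf S_{g,x}\cdot\mathbf S_{e,x}.
$$

Nonne, Boulat, Capponi and Lecheminant found seven fully gapped Mott phases in this model, using the one-loop renormalization group and DMRG [2]. The same methods were later applied to SU($N$) [3]. They do not prove that a gap exists.

Rigorous methods cover other regimes. Perturbation theory requires small hopping, and the Mott gap bound of Ref. [4] requires strong repulsion. The recent proof of the Haldane gap [5], and its extensions to fermions and ladders [6], start from estimates on a finite system. These must be certified for given parameters, and the size needed diverges as the interaction vanishes. The Lee–Yang theorem for fermions [7] gives a gap in a nonzero external field.

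Here we establish one of the seven phases, the rung-singlet (RS) phase, at zero field and for every ratio of interaction to hopping. Consider the cone

$$
V_{\rm ex}<0,\qquad V_{\rm ex}\le V\le0,\qquad U\ge\max(-V,\;V-V_{\rm ex}),\tag{2}
$$

that is, $J>0$, $|\bar V|\le J/4$ and $U\ge J/4+|\bar V|$.

**Theorem.** *For every compact set of parameters $(t,U,V,V_{\rm ex})$ satisfying (2), there are $\Delta>0$ and $L_0$ with the following property. For all even $L\ge L_0$, model (1) has a unique ground state in the full Fock space, and all other levels lie at least $\Delta$ above it.*

There is no condition on $t$. Lowering $t$ to zero is therefore a gapped, symmetric path to the product of on-site singlets, which identifies the phase as RS.

On the ray $U=-V=-V_{\rm ex}/2$, the term $h_x$ is the Spin(7) interaction of Fidkowski and Kitaev [8], and the hopping is that of eight uniform Majorana chains. Field theory predicts that an infinitesimal coupling gaps these chains without breaking any symmetry [8,9]. The Theorem proves this prediction on the lattice.

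The proof uses the uniform and staggered spins

$$
\mathbf S_x=\mathbf S_{g,x}+\mathbf S_{e,x},\qquad \mathbf M_x=(-1)^x(\mathbf S_{g,x}-\mathbf S_{e,x}).
$$

Section 1 proves a Lee–Yang theorem for a field coupled to $M^3$. Section 2 shows that the long-wavelength fluctuations of $\mathbf S$ vanish, deduces rapid decay for $\mathbf M$, and turns this decay into a gap in all sectors.

We may assume $t\ge0$. We may also assume $\bar V\le0$, since the spin-preserving particle-hole transformation of the $e$ atoms reverses $\bar V$ and changes nothing else.

## 1. Finite staggered field

The indefinite metric used below appears in Ref. [7], and the use of differential operators goes back to Lieb and Sokal [10]. Lemma 1(ii) is a fermionic counterpart of the wave-operator lemma in Sun's proof of the classical O($N$) Lee–Yang theorem [11].

### 1.1. Gaussian-state approach

Take finitely many fermion modes $d_i$. For an antisymmetric matrix $Z$, put $|Z\rangle=\exp(\frac12\sum Z_{ij}d_i^\dagger d_j^\dagger)|0\rangle$.

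A linear form $\phi$ on the even states is *stable* if $\phi|Z\rangle\ne0$ on the ball $\|Z\|<1$. An operator $A$ is *admissible* if $\phi A$ is stable or zero for every stable $\phi$. Products of admissible operators are admissible, and so are their limits, by Hurwitz's theorem.

On linear operators $v=\sum(a_id_i+b_id_i^\dagger)$, define the Hermitian form $\eta(v,v)=|a|^2-|b|^2$. Let $\mathcal C$ be the cone of traceless quadratic operators $Q$ such that

$$
{\rm Re}\,\eta(v,[Q,v])\ge0\quad\text{for all }v.
$$

Its interior contains $\mathsf M=\frac12\sum_i(\frac12-d_i^\dagger d_i)$. Let $\mathcal W(Q)$ be the fully antisymmetrized (Weyl-ordered) exponential of $Q$. It is a polynomial in $Q$, beginning with $1+Q+\frac12(Q^2-\text{scalar})$.

**Lemma 1.** *(i) If $Q\in\mathcal C$, then $\mathcal W(Q)$ and $e^Q$ are admissible.*

*(ii) Suppose that $Q(z)=z_0Q_0+\sum_{a=1}^kz_aQ_a$ lies in $\mathcal C$ on the tube $\mathcal T=\{{\rm Im}\,z_0>|{\rm Im}\,\mathbf z|\}$. Put $\mathcal V=\sum_aQ_a^2-Q_0^2$. Then $e^{\tau\mathcal V}$ is admissible for $\tau\ge0$.*

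*Proof.* (i) Take $Q$ in the interior of $\mathcal C$, $\|Z\|<1$ and $\|Z'\|\le1$. The linear annihilators of $|Z\rangle$ and of $\langle Z'|$ form complementary subspaces, on which $\eta>0$ and $\eta\le0$ respectively. Let $\Sigma$ equal $+1$ on the first and $-1$ on the second, and let $q={\rm ad}\,Q$. Wick's theorem gives

$$
\langle Z'|\mathcal W(Q)|Z\rangle^2=\langle Z'|Z\rangle^2\det(1+q\Sigma/2),\qquad \langle Z'|Z\rangle^2=\det(1+Z'^\dagger Z)\neq0.
$$

A null vector $w=w_++w_-$ of $1+q\Sigma/2$ would give

$$
{\rm Re}\,\eta(\Sigma w,q\Sigma w)=-2\eta(w_+,w_+)+2\eta(w_-,w_-)\le0,
$$

which is impossible. The Gaussian vector $\mathcal W(Q)|Z\rangle$ thus overlaps every $|Z'\rangle$ with $\|Z'\|\le1$.

Taking $Z'=0$ shows that it is a nonzero multiple of some $|Z''\rangle$. Moreover $\|Z''\|<1$, since otherwise $Z'=-Z''/\|Z''\|^2$ would give zero overlap. So $\mathcal W(Q)$ sends stable forms to stable forms. Boundary points of $\mathcal C$ and $e^Q=\lim\mathcal W(Q/n)^n$ follow by taking limits.

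(ii) We first prove a local inequality. Let $p$ be a polynomial without zeros in $\mathcal T$, with $p(0)=0$ and $\partial_0p(0)\ne0$. With $\Box=\partial_0^2-\sum_a\partial_a^2$, we claim that

$$
{\rm Im}\,\frac{\Box p(0)}{\partial_0p(0)}\le0.\tag{3}
$$

Near the origin, write $p=(z_0-\lambda(\mathbf z))\,u(z)$ with $u(0)\ne0$. Then ${\rm Im}\,\lambda\le|{\rm Im}\,\mathbf z|$. Hence $a=\nabla\lambda(0)$ is real, $|a|\le1$, and the Hessian satisfies ${\rm Im}\,\lambda''(0)\le0$.

For $v=(1+\delta,a)$ with $\delta>0$, the polynomial $p(sv)/s$ vanishes neither at $s=0$ nor in the upper half-plane. Its logarithmic derivative at $0$,

$$
\partial_v\log u-\frac{\lambda''(a,a)}{2(1+\delta-|a|^2)},
$$

therefore has nonpositive imaginary part. So ${\rm Im}\,\partial_v\log u\le0$, and this persists at $\delta=0$. Since $\Box p/\partial_0p={\rm tr}\,\lambda''+2\partial_{(1,a)}\log u$ at the origin, (3) follows.

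Now fix $\epsilon>0$ and consider the flow $\phi_\tau=\phi\, e^{\tau(\mathcal V+\epsilon\mathsf M)}$. For a given $Z$, the vanishing of $\phi|Z\rangle$ and of its gradient are independent linear conditions on $\phi$. The forms having such a singular zero are thus the image of a manifold with two real dimensions fewer than the space of forms. Consequently, for almost every $\phi$, no $\phi_\tau$ has a singular zero.

The forms without zeros on the *closed* ball make up an open set, whose closure contains all stable forms. It suffices to show that a generic trajectory starting in this set stays in it, and then to let $\epsilon\to0$.

Suppose that a zero $Z_0$ first reaches the closed ball at time $\tau_0$. Then $\phi_{\tau_0}$ is still stable. By Hurwitz's theorem, the differential of $\phi_{\tau_0}|Z\rangle$ at $Z_0$, being nonzero, does not vanish on any direction pointing into the ball. Put

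$$
F(\tau,s)=\phi_\tau e^{-is\mathsf M}|Z_0\rangle\propto\phi_\tau|e^{is}Z_0\rangle.
$$

Then $F_s:=\partial_sF(\tau_0,0)\neq0$. The zero $s(\tau)$ of $F$ through $(\tau_0,0)$ lies in the lower half-plane for $\tau<\tau_0$, so ${\rm Im}\,s'(\tau_0)\ge0$.

By (i) and Hurwitz's theorem, the polynomial

$$
p(z,s)=\phi_{\tau_0}\mathcal W(Q(z)-is\mathsf M)|Z_0\rangle
$$

has no zeros for $z\in\mathcal T$, ${\rm Im}\,s>0$. The same holds for its linear part, which forces $\partial_0p(0)/F_s\ge0$. Applying (3) to $p(z,\delta z_0)$ and letting $\delta\downarrow0$ gives ${\rm Im}(\Box p(0)/F_s)\le0$. But $\phi_{\tau_0}\mathcal V|Z_0\rangle=-\Box p(0)$, so

$$
s'(\tau_0)=\Box p(0)/F_s-i\epsilon
$$

has negative imaginary part. This is a contradiction. ∎

### 1.2. On-site interactions

Choose $d=c^\dagger$ for the modes that enter $M_x^3$ with a plus sign, and $d=c$ for the others. With $m=\frac12-d^\dagger d$ we have $M^3_x=\frac12\sum_{l,\alpha}m_{l\alpha,x}$, so $\sum_xM_x^3=\mathsf M$. The hopping becomes a Hermitian pairing term, which belongs to $\mathcal C$ with either sign.

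We next use the triality of Spin(8), as in Ref. [8]. The eight even states of a site have an orthonormal basis in which the traceless Hermitian quadratic operators are exactly the real combinations of

$$
L^{ab}=i(|a\rangle\langle b|-|b\rangle\langle a|).
$$

Kernels and ranges of such operators are real subspaces. Applying this to $\mathbf S$, $n_g-1$ and $n_e-1$, we can adapt the basis as in the table below, with $M^3=L^{12}$ and $M^1=L^{13}$.

Every $L^{ab}$ is conjugate to $M^3$. Hence $(L^{ab})^2=1/4$ on odd states, and $\Gamma^{ab}=2\,{\rm ad}\,L^{ab}$ is a Hermitian involution on the linear operators of the site. The same is true of unit real combinations of the $L^{1a}$, so the $\Gamma^{1a}$ anticommute. Involutions with disjoint indices commute, and $\Gamma^{12}$ is the matrix of $\eta$.

Define

$$
\mathcal V_1=\sum_{a=2}^8(L^{1a})^2,\qquad \mathcal V_2=\sum_{a=2}^6(L^{1a})^2-(L^{78})^2,\qquad \mathcal V_3=\sum_l m_{l\uparrow}m_{l\downarrow}.
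$$

Their eigenvalues, and those of $h_x$, are:

| States | $h_x-U/2$ | $\mathcal V_1$ | $\mathcal V_2$ | $\mathcal V_3$ |
|---|---|---|---|---|
| 1: singlet with $n_g=n_e=1$ | $-U/2-3J/4$ | 7 | 5 | 1/2 |
| 2, 3, 4: triplet | $-U/2+J/4$ | 1 | 1 | 1/2 |
| 5, 6: empty or full site | $U/2+\bar V$ | 1 | 1 | −1/2 |
| 7, 8: two atoms in one orbital | $U/2-\bar V$ | 1 | −1 | −1/2 |
| odd states | 0 | 7/4 | 1 | 0 |

It follows that

$$
-h_x=\frac{J-4|\bar V|}{6}\,\mathcal V_1+|\bar V|\,\mathcal V_2+\Big(U-\frac J4-|\bar V|\Big)\mathcal V_3+{\rm const}.\tag{4}
$$

The three coefficients are nonnegative in the cone (2).

The operators $\mathcal V_1$, $\mathcal V_2$ and each summand of $\mathcal V_3$ have the form required in Lemma 1(ii), with respectively

$$
\begin{aligned}
Q(z)&=-iz_0L^{12}+\textstyle\sum_{a=3}^8z_aL^{1a},\\
Q(z)&=-iz_0L^{12}+\textstyle\sum_{a=3}^6z_aL^{1a}+iz_7L^{78},\\
Q(z)&=-\tfrac i2\big[(z_0+z_1)m_{l\uparrow}+(z_0-z_1)m_{l\downarrow}\big].
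\end{aligned}
$$

In the third case, membership in $\mathcal C$ is immediate. In the first two, the Hermitian part of $2\Gamma^{12}\,{\rm ad}\,Q(z)$ is ${\rm Im}\,z_0+\sum_a\gamma_a\,{\rm Im}\,z_a$. Here $\gamma_a=i\Gamma^{12}\Gamma^{1a}$, except that $\gamma_7=-\Gamma^{12}\Gamma^{78}$ in the second case. These are anticommuting Hermitian involutions, so the Hermitian part is positive on $\mathcal T$.

By the Trotter formula, $e^{-\tau(H-Q)}$ is therefore admissible for all $Q\in\mathcal C$ and $\tau\geq0$.

**Lemma 2 (Lee–Yang property).** *Let $A(\zeta)$ be a product of factors $e^{-\tau(H-Q)}$, $e^Q$ and $\mathcal W(Q)$, each $Q\in\mathcal C$ depending holomorphically on $\zeta$ in a connected open set. Then ${\rm Tr}\,A(\zeta)$ has no zeros or vanishes identically.*

*Proof.* Adjoin a second copy $\tilde d_i$ of the modes. Then ${\rm Tr}\,A=\langle Z_1|A|Z_1\rangle$, where $|Z_1\rangle=\prod_i(1+d_i^\dagger\tilde d_i^\dagger)|0\rangle$ and $\|Z_1\|=1$. The form $\langle Z_1|$ is stable.

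Using $\mathsf M$ for the doubled system, add $\epsilon\mathsf M$ to the argument of each $\mathcal W$, and replace the ket by $e^{\epsilon\mathsf M}|Z_1\rangle$. Every factor now sends stable forms to stable forms, and the ket lies in the open ball. The matrix element is thus nonzero. Let $\epsilon\to0$ and apply Hurwitz's theorem. ∎

In particular, the even function $Z_{L,\beta}(h)={\rm Tr}\,e^{-\beta(H-h\sum_xM_x^3)}$ has only imaginary zeros.

## 2. Zero-field case

### 2.1. Positivity and locality

Take the limit of the Gibbs states as $\beta\to\infty$, and then as $L\to\infty$ along a subsequence with $L\equiv2\pmod 4$. This gives a ground state invariant under translations and spin rotations. We represent it, on even observables, by a vector $\Psi$ and a Hamiltonian $\hat H\ge0$.

Brackets $\langle\cdots\rangle$ always include ordering in imaginary time. In one dimension, local operators remain quasi-local at imaginary times, with tails smaller than any exponential [12]. These correlations are therefore limits of the finite-volume ones, and Lemma 2 carries over to them.

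We write $S^c(a)=\sum_x\int d\tau\,a(x,\tau)S^c_x(\tau)$, and similarly for $M^c$ and for vector-valued $a$. For a function $u$ of space alone, $S^c(u)=\sum_xu(x)S_x^c$. Norms of test functions are $L^2$ norms. The constants $C,c>0$ may change from line to line.

**Positivity between the orbitals.** This is a form of the arguments of Lieb and of Kubo and Kishi [13]. Use $J\,\mathbf S_g\cdot\mathbf S_e=\frac J4(\mathbf S^2-\mathbf M^2)$ in a Trotter product, and decouple the two squares with real Gaussian fields $\mathbf X$ and $\mathbf Y$. The $g$ and $e$ spins then see the fields $\frac J2(i\mathbf X\pm(-1)^x\mathbf Y)$. Decouple the attraction $\bar V$ with a complex Gaussian field acting on $n_g-1$ and its conjugate acting on $n_e-1$.

The traces over the two orbitals are now complex conjugates, by time reversal, so all weights are nonnegative. In the limit we obtain a positive expectation $\mathbf E$ on polynomials in $\mathbf X,\mathbf Y$, with moments generated by

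$$
\mathbf E\,e^{X(a)+Y(b)}=e^{(\|a\|^2+\|b\|^2)/J}\,\big\langle e^{iS(a)+M(b)}\big\rangle\qquad(a,b\text{ real}).\tag{5}
$$

An imaginary shift of $\mathbf X$, together with Hölder's bound $|\langle e^{iS(a)}\rangle|\le1$ for real $a$, gives $|\langle e^{S(a)}\rangle|\le e^{\|{\rm Re}\,a\|^2/J}$ for complex $a$. Cauchy's estimates then yield

$$
|\langle S(a_1)\cdots S(a_k)\rangle|\le C_k\prod_i\|a_i\|.\tag{6}
$$

By (5), the moments of $X$ obey the same bound. Taking $a$ constant in time and $\beta\to\infty$ bounds the ground-state energy in a field, and gives

$$
S^3(u)\le\hat H+\|u\|^2/J\qquad(u\text{ real}).\tag{7}
$$

**Spin current.** Let $\nu_u$ be the spectral measure of $\hat H$ in the vector $S^3(u)\Psi$. Let $j$ be the spin current, so that $i[H,S^3(u)]=j(\nabla u)$. Then

$$
\int E\,d\nu_u\le C\|\nabla u\|^2,\qquad \big(j(v)\Psi,\hat H^{-1}j(v)\Psi\big)\le C\|v\|^2.\tag{8}
$$

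The first bound is the double-commutator sum rule.

For the second, twist the bonds of a ring by angles $v_x$ about the third axis. The ground-state energy depends only on $\sum v_x$ modulo $4\pi$. This total angle can be removed by a uniform twist of either sign, and for one sign the first-order cost is nonpositive. The twisted ground-state energy is therefore at least the untwisted one minus $C/L$. In the limit, $\hat H+j(v)+C\|v\|^2\ge0$. Expanding this inequality to second order about $\Psi$ gives the claim.

**Reflection in space.** Let $\theta$ be the antilinear reflection through the bond $(0,1)$, combined with the particle-hole transformation. It sends $\mathbf S_{l,x}$ to $-\mathbf S_{l,1-x}$ and leaves times unchanged. For $L\equiv2\pmod4$ the ring is reflection positive [14]:

$$
\|A\|_\theta^2:=\langle\theta(A)\,A\rangle\ge0
$$

for every polynomial $A$ in even observables at sites $x\ge1$ and arbitrary times.

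In the resulting Hilbert space, translation by one site is a self-adjoint contraction, with spectral parameter $\lambda$. Time translations form a unitary group commuting with it, with frequency $\omega$.

**Lemma 3.** *On the joint spectrum, $|\lambda|\le e^{-c\min(|\omega|,1)}$.*

*Proof.* Let $A$ be a product of local operators at given times, and let $A_r(\tau)$ be its translate. Then $\langle\theta(A)A_r(\tau)\rangle=\int\lambda^re^{i\omega\tau}d\nu$ with $\nu\ge0$.

Regard the time-ordered products $A$ and $\theta(A)$ as single quasi-local operators $\mathbf A$ and $\mathbf B$. Ordering them as two blocks changes the correlation only for bounded $\tau$, and then by $O(e^{-r})$ [12]. At $\omega>0$, the Fourier transform of the block-ordered function is

$$
i\int_0^\infty e^{-\omega s}\big(\Psi,[e^{is\hat H}\mathbf A_re^{-is\hat H},\mathbf B]\Psi\big)\,ds.
$$

By the Lieb–Robinson bound [12], the commutator is at most $C_A\min(1,e^{vs-r})$, with $v$ independent of $A$. The transform is thus $O(e^{-c\min(\omega,1)r})$, locally uniformly in $\omega>0$. Negative frequencies are treated in the same way.

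For even $r$ the measure $\lambda^rd\nu$ is positive, so this decay restricts the support of $\nu$ as claimed. The vectors $A$ span a dense subspace. ∎

### 2.2. Long-wavelength approach

In a Luttinger liquid, the spin contained in a smooth window has a variance of order one at every scale. We show that this fails here.

The idea is to imitate a rotation about the third axis by commutators of the other two rotations, spread over many frequency bands. It comes from the spin-wave proof of exponential decay in classical O($n$) models [15]. In our case there is no local classical action, and Lemma 3 replaces it.

**Lemma 4.** *For real $u\in C_c^\infty(\mathbb R)$ and $u_\ell(x)=u(x/\ell)$, we have $\|S^3(u_\ell)\Psi\|\to0$ as $\ell\to\infty$.*

*Proof.* Fix a real Schwartz function $a$ whose Fourier transform is supported in $[-1,1]$, with $\hat a(0)\ne0$. Put

$$
\varphi(x,\tau)=\ell^{-1}u_\ell(x)\,a(\tau/\ell),\qquad D=\langle S^3(\varphi)^2\rangle.
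$$

By (6), $D\le C$. The spectral representation gives $D\ge c\int(1+\ell E)^{-1}d\nu_{u_\ell}$, while $\int\ell E\,d\nu_{u_\ell}\le C$ by (8). By the Cauchy–Schwarz inequality, it suffices to prove $D\to0$.

Divide the chain into cells $I$ of length $R\le\ell$, and let $I^*$ be the union of $I$ and its two neighbours. For functions $f,g$ of time, with $f_s=f(\cdot-s)$, define

$$
b_I(s)=X^1(u_\ell1_I\otimes f_s)\,X^2(1_{I^*}\otimes g_s),\qquad B[f,g]=\int\frac{ds}{\ell}\,a(s/\ell)\sum_Ib_I(s).
$$

*Step 1: variance.* Let $f$ be even and $g$ odd, both real and supported in $[-T,T]$, with $T\ge1$. We claim that

$$
\mathbf E\,B[f,g]^2\le C\,T(R+T)\|f\|^2\|g\|^2.\tag{9}
$$

Put $b=\sum_Ib_I$ and $r_n=\mathbf E\,b(0)b(2Tn)$. For $n\ge1$ the time supports do not overlap, so (5) produces no Gaussian contractions. Since $b$ is odd under time reflection, $r_n=-\int_0^1y^{n-1}d\sigma(y)$, where $\sigma$ is a positive spectral measure of $e^{-2T\hat H}$.

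The sequence $r_n$ is positive definite, and nonpositive for $n\neq0$. Hence $\sum_{n\ne0}|r_n|\le r_0$. Its Fourier series

$$
\hat r(\vartheta)=r_0-2\int\frac{\cos\vartheta-y}{|1-ye^{i\vartheta}|^2}\,d\sigma(y)
$$

therefore satisfies $\hat r\le2r_0$ everywhere, and $\hat r\ge r_0$ where $\cos\vartheta\le0$. Splitting the $s$ integral modulo $2T$, the first inequality gives $\mathbf EB^2\le CTr_0/\ell$.

To bound $r_0$, fix a real summable sequence $\kappa_n$, with $\sum\kappa_n^2=1$, whose Fourier series vanishes where $\cos\vartheta>0$. Put $\tilde b_I=\sum_n\kappa_nb_I(2Tn)$. The second inequality gives $r_0\le\mathbf E(\sum_I\tilde b_I)^2$.

Each $\tilde b_I$ contains only frequencies $|\omega|\ge\pi/(4T)$. By (5), (6) and Lemma 3,

$$
|\mathbf E\,\tilde b_I\tilde b_{I'}|\le CR^2\|f\|^2\|g\|^2e^{-c\,{\rm dist}(I^*,I'^*)/T}.
$$

Only $O(\ell/R)$ cells contribute, so $r_0\le C\ell(R+T)\|f\|^2\|g\|^2$. This proves (9).

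Now fix a real even Schwartz function $\psi$, with $\|\psi\|=1$ and frequencies in $1\le|\omega|\le2$. For a large constant $A$, put

$$
\omega_j=16^j/\ell,\qquad \psi_j(\tau)=\omega_j^{1/2}\psi(\omega_j\tau),\qquad R_j=\lceil Aj/\omega_j\rceil.
$$

Here $j_0\le j\le\log_{16}\ell$, with $j_0$ fixed so that $R_j\le\ell$. Let $B_j=B[\psi_j,\psi_j']$, with cells of length $R_j$.

Decompose $\psi$ into smooth even pieces supported in $|\tau|\le2^n$, with $H^1$ norms $O(2^{-4n})$. Applying (9) to each pair of pieces gives

$$
\mathbf EB_j^2\le C\omega_jR_j\le Cj.\tag{10}
$$

*Step 2: two rules.* (a) Consider a correlation of at most four spins, each smeared with a product of a space function and a time function. Suppose that two factors are supported in cells $I'$ and $I$ at distance $r$. Suppose also that the frequency of the first, plus those of any subset of the other factors excluding the second, always has modulus at least $\omega/2$, where $\omega\le1$. Then (6) holds with an extra factor $Ce^{-c\omega r}$.

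Indeed, cut the interval between $I$ and $I'$ into three equal parts, and split the remaining test functions accordingly. In each of the at most 25 resulting terms, one part is free of operators. Apply Lemma 3 across that part, and bound the two $\theta$-norms by (6).

(b) Let $f$ be a translate of $\psi_j$. By spin conservation, inserting $S^2(1_{\mathbb Z}\otimes f')$ acts on the other factors as the derivation

$$
S^1(b)\mapsto iS^3(fb),\qquad S^3(b)\mapsto-iS^1(fb),\qquad S^2(b)\mapsto0.
$$

This follows by integration by parts in time, on a large spatial interval. The currents at the ends of the interval are smeared with $f$, so their contribution tends to zero by Lemma 3.

*Step 3: covariances.* Let $k<j$, and abbreviate $f=\psi_j(\cdot-s)$ and $\tilde f=\psi_k(\cdot-s')$. Integrals over $s$ and $s'$ will carry the weights $a(s/\ell)/\ell$ and $a(s'/\ell)/\ell$. The two frequency bands are disjoint, so by (5) $\mathbf EB_jB_k$ is a four-spin correlation without Gaussian contractions.

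In $B_j$, the integrated sum of products of norms is $O(\omega_j\ell)=O(16^j)$. By rule (a), replacing $I^*$ by $\mathbb Z$ in $B_j$ costs $O(16^{j+k}e^{-cAj})$. Rule (b) then leaves

$$
i\iint\sum_K\Big\langle\big[S^3(u_\ell\otimes f^2)S^1(u_\ell1_K\otimes\tilde f)+S^1(u_\ell\otimes f)S^3(u_\ell1_K\otimes f\tilde f)\big]\,S^2(1_{K^*}\otimes\tilde f')\Big\rangle,
$$

where $K$ runs over the cells of $B_k$.

In the first term, the $s$ integral produces $S^3(\varphi_j)$ with $\varphi_j=\varphi*\psi_j^2$. This function has frequencies at most $1/\ell$, and $\|\varphi_j-\varphi\|\le C16^{-j}$. In the second term we use

$$
\|f\tilde f^{\,p}\|\le C\omega_k^{p/2}(1+\omega_k|s-s'|)^{-2},\qquad p=1,2.\tag{11}
$$

The integrated sums of products of norms in the two terms are then $O(16^k)$ and $O(16^{k/2})$, uniformly in $j$. By rule (a), replacing $K^*$ by $\mathbb Z$ costs $O(16^ke^{-cAk})$. A second use of rule (b) leaves

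$$
\begin{aligned}
&-\langle S^3(\varphi_j)S^3(\varphi_k)\rangle+\int\langle S^1(\varphi_j\tilde f)\,S^1(u_\ell\otimes\tilde f)\rangle\\
&+\iint\Big[\langle S^1(u_\ell\otimes f)\,S^1(u_\ell\otimes f\tilde f^2)\rangle-\langle S^3(u_\ell\otimes f\tilde f)^2\rangle\Big].
\end{aligned}
$$

The last three correlations involve only frequencies $|\omega|\ge\omega_k$. At such frequencies, (8) bounds the two-point function of $S^c(u_\ell)$ by

$$
\int\frac{2E}{E^2+\omega^2}\,d\nu_{u_\ell}\le\frac C{\ell\omega_k^2}.
$$

With (11), these three terms are $O(16^{-2k})$. For $A$ large enough we conclude that

$$
\mathbf EB_jB_k=-D+O(4^{-k}).\tag{12}
$$

*Step 4: positivity.* Let $\Lambda=\sum_j1/j$, summed over the allowed scales, and $w_j=1/(j\Lambda)$. By (10) and (12),

$$
0\le\mathbf E\Big(\sum_jw_jB_j\Big)^2\le-D+C/\Lambda.
$$

Since $\Lambda\sim\log\log\ell$, we obtain $D\to0$. ∎

### 2.3. Staggered correlations

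Let $G(x,\tau)=\langle M_x^3(\tau)M_0^3(0)\rangle$. Lemma 2 gives a Gaussian inequality of Newman's type [16]: for distinct space-time points $p_i$,

$$
\big|\langle M^{c_1}(p_1)\cdots M^{c_4}(p_4)\rangle\big|\le C\max_{i<k}G(p_i-p_k)^2.\tag{13}
$$

To see this, let $O_i=M^3(p_i)+i\sigma_iM^1(p_i)$ with $\sigma_i\in[-1,1]$. By Section 1.2, $w_iO_i\in\mathcal C$ when ${\rm Re}\,w_i>0$. So $\langle\prod_i\mathcal W(w_iO_i)\rangle$ has no zeros in this product of half-planes. Deleting all monomials of degree two or more in some variable preserves this property [17].

Setting all $w_i=w$ then gives $1+\alpha w^2+\gamma w^4$, with $\gamma=\langle O_1O_2O_3O_4\rangle$ and $|\alpha|\le12\max|G|$. The zeros of this even polynomial are imaginary, so $0\le\gamma\le\alpha^2/4$.

By rotation invariance, the four-point tensor is a combination of the three products of Kronecker symbols. In $\gamma$, their coefficients multiply $(1-\sigma_1\sigma_2)(1-\sigma_3\sigma_4)$ and its two permutations. These polynomials are linearly independent, which proves (13). The same argument shows that $G$ and the four-point function of $M^3$ are nonnegative.

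**Lemma 5.** *For every $N$, we have $G(x,\tau)\le C_N(1+|x|+|\tau|)^{-N}$.*

*Proof.* Let $\tilde\nu$ be the joint spectral measure of $M_1^3$ in the Hilbert space of Lemma 3. For $x\ge1$ we have $G(x,\tau)=\int(-\lambda)^{x-1}e^{i\omega\tau}d\tilde\nu$. Define the decreasing functions

$$
g(\tau)=G(0,\tau),\qquad \tilde g(r)=\int|\lambda|^r\,d\tilde\nu.
$$

The two spectral representations give $G(x,\tau)\le g(|\tau|)$ and, for $x\ne0$, $G(x,\tau)\le\tilde g(|x|-1)$.

Let $r'$ be the largest even integer not exceeding $r$. Then $\tilde g(r)\le G(r'+1,\delta r)+\int\lambda^{r'}(1-\cos\omega\delta r)\,d\tilde\nu$. By Lemma 3, for $0<\delta<1$ and $r$ large,

$$
\tilde g(r)\le g(\delta r)+C\delta^2\,\tilde g(r/2).\tag{14}
$$

For the time direction, fix $0<\epsilon<1<K$, and a smooth function $\zeta$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Split $u(x)=\zeta(x/(K\tau))$ as $u_0+u_++u_-$, where $u_0=\zeta(x/(\epsilon\tau))$ and $u_\pm$ is supported in $\pm x\ge\epsilon\tau$. With $M^\pm=M^1\pm iM^2$, let

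$$
F(s)=\langle M_0^-(\tau)\,S^3(u)(s)\,M_0^+(0)\rangle.
$$

This function jumps by $2g(\tau)$ at $s=0$. Elsewhere on $[-\tau/2,\tau/2]$, its derivative is an insertion of $-ij(\nabla u)$. Thus

$$
2g(\tau)=F(\tau/2)-F(-\tau/2)-\int_{-\tau/2}^{\tau/2}F'(s)\,ds.
$$

There are three kinds of terms.

1. By the Cauchy–Schwarz inequality, (13) and Lemma 4, $|F(-\tau/2)|\le Cg(\tau)\|S^3(u)\Psi\|=o(1)\,g(\tau)$.

2. The part of $F(\tau/2)$ coming from $u_0$ is $(\Phi,S^3(u_0)\Phi)$, where $\Phi=e^{-\tau\hat H/2}M_0^+\Psi$. We have $\|\Phi\|^2=2g(\tau)$ and $(\Phi,\hat H\Phi)\le Cg(\tau/2)/\tau$. Optimizing (7) over multiples of $u_0$ bounds this part by $C\sqrt\epsilon\,g(\tau/2)$.

3. Each remaining insertion $A$ lies on one side of the origin, at distance at least $\epsilon\tau$. Reflect through a bond near $\pm\epsilon\tau/2$. By the Cauchy–Schwarz inequality and (13), the contribution of $A$ is at most $C[g(\tau)+\tilde g(\epsilon\tau/2)]\,\|A\|_\theta$. For $A=S^3(u_\pm)(\tau/2)$, the norm is $o(1)$ by Lemma 4. For the time-integrated current on either side, (8) gives $\|A\|_\theta^2\le C\tau\|\nabla u\|^2\le C/K$.

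Given $\epsilon$ and $\epsilon'>0$, we choose $K$ large and obtain, for all large $\tau$,

$$
g(\tau)\le C\sqrt\epsilon\,g(\tau/2)+\epsilon'\big[g(\tau)+\tilde g(\epsilon\tau/2)\big].\tag{15}
$$

The constants $C$ in (14) and (15) do not depend on $\delta$, $\epsilon$ or $\epsilon'$.

Let $g^*$ and $\tilde g^*$ be the suprema of $r^Ng(r)$ and $r^N\tilde g(r)$ over $r\le r_1$. For small $\delta$, (14) gives $\tilde g^*\le2\delta^{-N}g^*+C'$. For small $\epsilon$, (15) gives

$$
g^*\le\tfrac14g^*+\epsilon'\big[g^*+(2/\epsilon)^N\tilde g^*\big]+C'.
$$

Here $C'$ is independent of $r_1$. Taking $\epsilon'$ small bounds both suprema uniformly in $r_1$. ∎

### 2.4. Weak-field expansion

Lemma 5 alone does not exclude gapless singlets. They are excluded by the response to the field. Let $e(h)$ be the ground-state energy per site of $H-h\sum_xM_x^3$, and let $\chi=\sum_x\int G\,d\tau$, which is finite.

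**Lemma 6.** *For $0<h\le1$, we have $\chi h^2/2-Ch^3\le e(0)-e(h)\le\chi h^2/2$.*

*Proof.* Let $b\ge0$ be a source of compact support, possibly including instantaneous pulses. By Lemma 2, $\langle e^{zM^3(b)}\rangle$ is an even entire function of exponential type with imaginary zeros. It therefore equals $\prod_k(1+z^2/y_k^2)$. In terms of the cumulants $\kappa_2,\kappa_4$ of $M^3(b)$, this gives [16]

$$
\kappa_2/2+\kappa_4/24\le\log\langle e^{M^3(b)}\rangle\le\kappa_2/2.\tag{16}
$$

For an interval $I$, put $M_I=\sum_{x\in I}M_x^3$ and $\hat H_h=\hat H-hM_I$. By cutting bonds, the open chain on $I$ has ground-state energy $|I|e(h)+O(1)$, and

$$
\hat H_h\ge|I|\,[e(h)-e(0)]-C.\tag{17}
$$

*Lower bound.* Take $|I|=\ell=\lceil h^{-3}\rceil$, and $b=h$ on $I\times[0,\ell]$. Lemma 5 gives $\kappa_2=h^2(\chi\ell^2+O(\ell))$.

Divide the box into $\ell^2$ unit cells $p$, and let $Y_p$ be the integral of $Y^3$ over $p$. By (5), $\mathcal Y=\sum_pY_p$ has fourth cumulant $\kappa_4/h^4$. The fourth moments of the $Y_p$ are bounded and nonnegative.

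Put $P=\sum_{|p-q|\le R}Y_pY_q$. There are three ways of grouping four cells into two pairs. If both pairs are within distance $R$ in two different groupings, the four cells have diameter at most $2R$. Therefore

$$
\mathbf E\mathcal Y^4\ge3\,\mathbf EP^2-C\ell^2R^6\ge3(\mathbf EP)^2-C\ell^2R^6.
$$

By Lemma 5, $0\le\mathbf E\mathcal Y^2-\mathbf EP\le C\ell^2R^{-100}$. Choosing $R=\ell^{1/50}$ gives $\kappa_4\ge-Ch^4\ell^{2.12}$. Combining this with (16) and (17), we find

$$
e(0)-e(h)\ge\chi h^2/2-C/\ell-Ch^4\ell^{0.12}\ge\chi h^2/2-Ch^3.
$$

*Upper bound.* Fix $I$. For quadratic operators $Q,Q'$ on $I$, consider the polynomial

$$
P_T(Q,Q')=\big(\Psi,\mathcal W(Q')e^{-T\hat H_h}\mathcal W(Q)\Psi\big).
$$

Its degree is bounded independently of $T$. By Lemma 2, it has no zeros in a fixed ball around $(M_I,M_I)$. By Hurwitz's theorem, polynomials with these two properties have all coefficients bounded by a constant times their value at the centre.

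The operators $\mathcal W(Q)$ span the even operators on $I$, and $\mathcal W(M_I)$ is proportional to $e^{\gamma M_I}$ for some $\gamma>0$. For every even $A$ on $I$, (16) therefore gives

$$
(A\Psi,e^{-T\hat H_h}A\Psi)\le C_A\,P_T(M_I,M_I)\le C_A'\,e^{\chi h^2|I|T/2}.
$$

By Jensen's inequality and the limit $T\to\infty$,

$$
(A\Psi,\hat H_hA\Psi)\ge-\tfrac12\chi h^2|I|\,\|A\Psi\|^2.
$$

Apply this to $A_n=|\psi_n\rangle\langle n|$, where $|n\rangle$ runs over the occupation basis of $I$. Here $\psi_n$ is a ground state of the open chain in the field $h$, multiplied if necessary by a Majorana operator at one end, so as to have the parity of $|n\rangle$. Since $\sum_nA_n^\dagger A_n=1$, summing over $n$ gives

$$
|I|\,[e(h)-e(0)]+O(1)\ge-\tfrac12\chi h^2|I|.
$$

Let $|I|\to\infty$. ∎

### 2.5. Finite-size approach

We now prove the Theorem. The comparison between large and small fields follows Penrose and Lebowitz [18], and the final use of purity follows Ref. [5].

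For a torus with even $L$ and integer $\beta$, let $p=(\beta L)^{-1}\log Z_{L,\beta}$. Give each zero $iy$ of $Z_{L,\beta}$ the mass $1/(\beta L)$, and call the resulting symmetric measure $\rho$. The product formula gives

$$
p'(h)=\int\frac{h\,d\rho(y)}{h^2+y^2},\qquad\int\frac{d\rho(y)}{1+y^2}=p'(1)\le1.\tag{18}
$$

At large real $h$, the model is a small perturbation of the vacuum of the $d$ fermions. Its $\log Z$ has an exponentially convergent space-time cluster expansion [19], and clusters that do not wind have the same weights on all tori. For two tori whose sides are all at least $\ell$, it follows that

$$
|p(h)-\tilde p(h)|\le Ce^{-c\ell}\qquad(h_0\le h\le2h_0).\tag{19}
$$

Here $h_0\ge3$, $C$ and $c$ depend only on an upper bound for the absolute values of the parameters.

Put $\xi=\ell^{-9/10}$. By (18), $p-\tilde p$ is analytic and $O(1/\xi)$ in the domain ${\rm Re}\,h>\xi/4$, $|h|<4h_0$. From any point with ${\rm Re}\,h\ge\xi/2$ and $|h|\le2$, the slit $[h_0,2h_0]$ has harmonic measure at least $c\xi$. The two-constants theorem and Cauchy's estimates give, for each fixed $n$,

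$$
|\partial_h^n(p-\tilde p)|\le C_ne^{-c\ell^{1/10}}\qquad({\rm Re}\,h\ge\xi,\ |h|\le1).\tag{20}
$$

Letting the second torus grow, we may replace $\tilde p$ by $-e$.

*A first zero-free disc.* By (18), $-e'(h)/h$ is nonincreasing. Lemma 6 then implies $-e'(h)/h=\chi+O(h)$. On the torus $L=\beta=\ell$, at $h=\ell^{-3/4}$, we obtain

$$
\int\frac{3h^2\,d\rho(y)}{(h^2+y^2)(4h^2+y^2)}=\frac{p'(h)}h-\frac{p'(2h)}{2h}\le C\ell^{-3/4}.
$$

A single zero with $|y|\le h$ would contribute at least $\frac3{10}\ell^{-1/2}$. Hence, for every sufficiently large even $\ell$,

$$
Z_{\ell,\ell}(h)\ne0\quad\text{for }|h|\le\ell^{-3/4}.\tag{21}
$$

*Propagation to larger tori.* Suppose that the square torus of side $\ell$ has no zero with $|y|\le y_*$, where $y_*\le1/2$. We show that, for large $\ell$, no torus with sides in $[\ell,4\ell]$ has a zero $iy_0$ with $|y_0|\le y_*-\ell^{-4/5}$.

Integrate the kernel $[1+(y-y_0)^2/\xi^2]^{-15}$ against the two measures. For the square torus the result is $O(\ell^{-3})$, by (18). For the other torus it would be at least $(4\ell)^{-2}$.

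By partial fractions, these integrals are the same linear combination of $\xi^n\,{\rm Re}\,\partial_h^np(\xi+iy_0)$, $1\le n\le15$, evaluated on the respective tori, with numerical coefficients. Their difference is thus $O(e^{-c\ell^{1/10}})$ by (20), a contradiction. The threshold for $\ell$ in this step depends only on an upper bound for the parameters.

Start from (21) and apply this step at the sizes $2^n\ell$. For large $\ell$ we have $\sum_n(2^n\ell)^{-4/5}<\frac12\ell^{-3/4}$. So for every even $L\ge\ell$, both $Z_{L,L}$ and $Z_{L,2L}$ are free of zeros in the fixed disc $|h|\le\frac12\ell^{-3/4}$.

*The gap.* By (18), $p_{L,2L}-p_{L,L}$ is now analytic and uniformly bounded in a fixed neighbourhood of $[0,2h_0]$. By (19) and the two-constants theorem, it is exponentially small in $L$ at $h=0$. For some $c'>0$, therefore,

$$
\frac{{\rm Tr}\,e^{-2LH}}{({\rm Tr}\,e^{-LH})^2}\ge1-Ce^{-c'L}.
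$$

The largest Gibbs probability at $\beta=L$ is at least this ratio. The two lowest levels, counted with multiplicity, thus satisfy $E_1-E_0\ge c'/2$ for large $L$.

Finally, (21) at a fixed $\ell$ is an open condition on the parameters. The constants are therefore locally uniform within (2), and hence uniform on compact sets. This proves the Theorem. ∎

## 3. Concluding remarks

We have shown that the half-filled two-orbital chain is a rung-singlet insulator throughout the cone (2), from the atomic limit down to arbitrarily weak interactions. The gap covers the spin, orbital, charge, one-particle and neutral singlet sectors. By uniqueness, the ground state is a spin singlet with $L$ atoms in each orbital. All its connected correlations decay exponentially [20], so the spin-Peierls, charge-density-wave and orbital-density-wave orders of Ref. [2] are absent in this region. In particular, the Fidkowski–Kitaev chain has no transition at positive coupling.

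The proof does not give the size of the gap at weak coupling, which the renormalization group predicts to be exponentially small. The cone (2) is the region where the decomposition (4) has nonnegative coefficients, and we do not claim that it exhausts the RS phase. The other six Mott phases, and the incommensurate case, are not treated here.
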